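\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Om}{\Omega}
\newcommand{\adeg}{\widehat{\deg}\,}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Arithmetic Intersections on Flag Varieties\\ without Bott--Chern Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_n$ be the scheme of complete flags in $\Z^n$, and let
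$-\wh{x}_1,\ldots,-\wh{x}_n$ be the arithmetic first Chern classes of its
tautological hermitian line bundles. Tamvakis proved that if a polynomial $h$
vanishes in the Chow ring of $F_n$, then $h(\wh{x}_1,\ldots,\wh{x}_n)$ is the
class of an effectively computable $SU(n)$-invariant form with rational
coefficients. The arithmetic Chern numbers of $F_n$ are therefore rational.
We prove this by a short induction on $n$. A relation of degree less than $n$
is recovered by linear algebra over $\Q$ from its curvature and its
restrictions to $n$ copies of $F_{n-1}$. The one remaining relation comes from
projective space. The same argument covers tautological bundles of higher rank
and partial flag varieties.
\end{abstract}

\section{Introduction}
\label{intro}

In the arithmetic intersection theory of Gillet and Soul\'e, a relation among
Chern classes need not survive when the bundles are given metrics. It leaves a
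remainder, which is the class of a differential form. To multiply in an
arithmetic Chow ring one has to know these remainders. They were determined for
projective space by Gillet and Soul\'e [GS2], for grassmannians by Maillot [Ma],
and for all flag varieties of $SL_n$ by Tamvakis [T1]. This note gives a simpler
proof of the main theorem of [T1].

Here is the statement for the variety $F_n$ of complete flags over $\Spec\Z$.
The standard metric on $\C^n$ induces metrics on the quotients
$L_j=E_j/E_{j-1}$ of the universal flag. Put $\wh{x}_j=-\wh{c}_1(\ov{L}_j)$, and
let $I_n\subset\Z[X_1,\ldots,X_n]$ be the ideal generated by the elementary
symmetric polynomials $e_1,\ldots,e_n$. Then for every $h\in I_n$ one can compute
an invariant form $\eta$ on $F_n(\C)$, with rational coefficients, such that
\[
h(\wh{x}_1,\ldots,\wh{x}_n)=a(\eta)\quad\text{in }\wh{CH}(F_n)
\]
(Theorem \ref{forms}). It follows that all arithmetic Chern numbers in the
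$\wh{x}_j$ are rational (Theorem \ref{numbers}). Both assertions extend to the
arithmetic Chern classes of all the bundles $E_s/E_r$ on any partial flag variety
(Theorem \ref{partial}).

The proof in [T1] constructs $\eta$ from secondary characteristic classes. It
develops Bott--Chern forms for filtered bundles and relates them to the
arithmetic characteristic classes of bundles of higher rank. It then evaluates
them with a transgression formula going back to [BC], proved in the companion
paper [T2], and with the curvature formula of [GrS]. The sequels [T3], [T4] on
symplectic and orthogonal flags also rest on Bott--Chern forms. For the
intersection numbers there are other methods. Kaiser and K\"ohler [KK] derive
closed formulas for the heights of all generalized flag varieties from the
Jantzen sum formula and the arithmetic Hilbert--Samuel theorem. K\"ohler and
Roessler [KR] prove a residue formula for arithmetic Chern numbers using their
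arithmetic Lefschetz theorem.

None of these tools is used here. We show that $\eta$ is characterized by
finitely many linear equations, which prescribe $dd^c\eta$ and certain integrals
of $\eta$ over the $n$ evident copies of $F_{n-1}$ in $F_n$. By induction these
equations have rational coefficients. They have a real solution for formal
reasons, so they have a rational one. This works for $e_1,\ldots,e_{n-1}$,
because the copies of $F_{n-1}$ detect the cohomology of $F_n(\C)$ in the
relevant degrees. As the last generator of $I_n$ we may take $X_1^n$, which comes
from $\PP^{n-1}$. The only integral of a non-invariant form that has to be
evaluated is $\int_0^1(1-t)^{n-1}\log t\,dt$. The resulting algorithm uses
Gaussian elimination where [T1] has an integral formula; we do not claim that it
is faster.

Two ideas are borrowed. Gillet and Soul\'e [GS2] construct arithmetic Chern
classes by fixing the cycle, the curvature, and the pullback under a map from a
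product of projective spaces to a grassmannian. Proposition \ref{descent} applies
the same principle to the question of rationality. The embeddings
$F_{n-1}\to F_n$, which set one variable equal to zero, were studied by Bergeron
and Sottile [BS] in classical Schubert calculus.

The standard facts that we assume are listed in \S\ref{prelim}. Rational
invariant forms are introduced in \S\ref{inv}, and \S\ref{res} shows how to
recover a class from its restrictions. The main theorem is proved in \S\ref{ai}.
In \S\ref{ex} we run the algorithm for $n\leq3$ and correct a table in the
preprint version of [T1]. Partial flag varieties are treated in \S\ref{pfv}.

\section{Preliminaries}
\label{prelim}

\subsection{Arithmetic intersection theory}

Let $Y$ be smooth and projective over $\Z$, of relative dimension $N$, and let
$\tau$ be complex conjugation on $Y(\C)$. Write $A^p(Y)$ for the space of real
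$(p,p)$-forms $\eta$ on $Y(\C)$ with $\tau^*\eta=(-1)^p\eta$. We write
$\eta\equiv\eta'$ if $\eta-\eta'\in\im\partial+\im\dbar$, and recall that
$dd^c=\frac{i}{2\pi}\partial\dbar$.

We use the following formal properties of the ring $\wh{CH}(Y)$ ([GS1], \S\S3--4).
There are graded ring homomorphisms $\zeta:\wh{CH}(Y)\to CH(Y)$ and
$\omega:\wh{CH}(Y)\to\bigoplus_pA^p(Y)$, and additive maps
$a:A^p(Y)\to\wh{CH}^{p+1}(Y)$. These maps and the product commute with pullback.
The image of $a$ is the kernel of $\zeta$, and $a(\eta)=0$ if $\eta\equiv0$.
Moreover
\begin{equation}
\label{rules}
\omega(a(\eta))=dd^c\eta,\qquad
a(\eta)\,\beta=a(\eta\wedge\omega(\beta)),\qquad
\adeg a(\eta)=\frac12\int_{Y(\C)}\eta,
\end{equation}
the last for $\eta\in A^N(Y)$.

A hermitian line bundle $\ov{L}$ has a class $\wh{c}_1(\ov{L})$, which is
additive and functorial, and which $\zeta$ and $\omega$ send to the first Chern
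class and the first Chern form. If a section $s$ of $L$ has a divisor $D$ that is
smooth over $\Z$, the definition of the product gives ([BoGS], \S3.2)
\begin{equation}
\label{divisor}
\adeg\wh{c}_1(\ov{L})^{N+1}=\adeg\wh{c}_1(\ov{L}|_D)^{N}
-\frac12\int_{Y(\C)}\log\|s\|^2\,c_1(\ov{L})^N .
\end{equation}

From Hodge theory we need the $\partial\dbar$-lemma in the following form
([GS1], \S1.2). On a compact K\"ahler manifold, a real $(p,p)$-form $\eta$ with
$dd^c\eta=0$ satisfies $\eta\equiv\gamma$ for a closed real $(p,p)$-form
$\gamma$, namely its harmonic part.

\subsection{Flag varieties}

Given $0=r_0<r_1<\cdots<r_m=n$, let $Y$ be the scheme over $\Z$ of flags
$E_{r_1}\subset\cdots\subset E_{r_m}=\cO^n$, where each subbundle is indexed by
its rank. We call $Y$ a {\em flag variety}. For $r\leq s$ among the $r_j$, the
{\em tautological bundle} $Q_{r,s}=E_s/E_r$ carries the metric induced from the
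standard one on $\C^n$. If $m=n$ then $Y=F_n$. In this case we put
$L_j=Q_{j-1,j}$, $\wh{x}_j=-\wh{c}_1(\ov{L}_j)$ and $x_j=\omega(\wh{x}_j)$, so
that $x_j$ is a closed $(1,1)$-form.

The following facts are classical; see [Fu1], Chapters 14 and 20, and [Fu2],
Chapter 10. The ring $CH(Y)\simeq H^*(Y(\C),\Z)$ is generated by the Chern
classes of the tautological bundles, and the class of a point is
\begin{equation}
\label{point}
\prod_{j=1}^m c_{\mathrm{top}}(Q_{r_{j-1},r_j}^*)^{\,n-r_j}.
\end{equation}
Pullback by the projection $\pi:F_n\to Y$ is injective on cohomology. We have
$CH(F_n)=\Z[X_1,\ldots,X_n]/I_n$, with $X_j$ corresponding to $-c_1(L_j)$. A
basis of this ring is formed by the {\em standard monomials}
$X^u=X_1^{u_1}\cdots X_n^{u_n}$, those with $u_j\leq n-j$ for all $j$.

Since Chern classes generate the cohomology, the $\partial\dbar$-lemma on a flag
variety reads:
\begin{equation}
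\label{hodge}
\begin{array}{l}
\text{if $\eta\in A^p(Y)$ and $dd^c\eta=0$, then $\eta\equiv\gamma$ for some $\gamma\in A^p(Y)$}\\
\text{which is a real polynomial in the Chern forms of the $\ov{Q}_{r,s}$.}
\end{array}
\end{equation}

\section{Invariant forms}
\label{inv}

Let $Y$ be a flag variety. The group $U(n)$ acts transitively on $Y(\C)$. Its
center acts trivially, so $U(n)$ and $SU(n)$ have the same invariant forms. We
identify a form with its pullback under the map $U(n)\to Y(\C)$ which sends $g$
to the flag spanned by its columns.

The entries of $\theta=g^{-1}dg$ are a basis of the left invariant complex
one-forms on $U(n)$, and they satisfy
\begin{equation}
\label{mc}
\ov{\theta}_{jk}=-\theta_{kj},\qquad
d\theta_{jk}=-\sum_l\theta_{jl}\wedge\theta_{lk}.
\end{equation}
The stabilizer of the standard flag is a connected group of block diagonal
matrices. Hence the invariant forms on $Y(\C)$ are the exterior polynomials
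$\eta$ in the $\theta_{jk}$ such that neither $\eta$ nor $d\eta$ involves an
entry of a diagonal block. The entries below these blocks have type $(1,0)$, and
those above have type $(0,1)$.

We write an invariant $(p,p)$-form as
\[
\eta=\Bigl(\frac{i}{2\pi}\Bigr)^p\sum_M c_MM,
\]
where $M$ runs over the exterior monomials of type $(p,p)$, with factors in a
fixed order.

\begin{defn}
$\Inv^p_\R(Y)$ is the space of invariant forms in $A^p(Y)$. Such a form is
{\em rational} if all its coefficients $c_M$ lie in $\Q$. The rational forms make
up the $\Q$-vector space $\Inv^p_\Q(Y)$.
\end{defn}
This is the notion of rationality in [T1], \S5, where $\theta_{jk}$ for $j>k$ is
called $\omega^{jk}$.

\begin{lemma}
\label{rat}
{\em (a)} $\Inv^p_\R(Y)$ has a finite, computable basis of rational forms.

\noindent
{\em (b)} Wedge products and $dd^c$ preserve rationality, and the Chern forms of
the tautological bundles are rational.

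\noindent
{\em (c)} The integral of a rational form of top degree is a computable rational
number.
\end{lemma}
\begin{pf}
(a) The involution $\tau$ lifts to $g\mapsto\ov{g}$, so
$\tau^*\theta_{jk}=\ov{\theta}_{jk}$. Thus $\tau^*\eta=(-1)^p\,\ov{\eta}$ exactly
when the $c_M$ are real. The remaining conditions are that $\ov{\eta}=\eta$ and
that $d\eta$ involve no entry of a diagonal block. By (\ref{mc}) these are linear
equations in the $c_M$ with integer coefficients.

(b) The first assertion follows from (\ref{mc}), since $\partial\eta$ and
$\dbar\eta$ are obtained by sorting the monomials of $d\eta$ by type. The
hermitian connection of $\ov{Q}_{r,s}$ is the orthogonal projection of the
trivial connection on $\C^n$. In the frame given by columns $r+1,\ldots,s$ of
$g$, its matrix is therefore $(\theta_{jk})_{r<j,k\leq s}$. By (\ref{mc}) the
curvature matrix $\Theta$ has entries
\begin{equation}
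\label{curv}
\Theta_{jk}=-\sum_{l\leq r\ \mathrm{or}\ l>s}\theta_{jl}\wedge\theta_{lk},
\end{equation}
and the Chern forms are sums of principal minors of $\frac{i}{2\pi}\Theta$.

(c) There is only one monomial $M$ of top degree. The form given by
(\ref{point}) is rational by (b) and has integral $1$. So the integral of any
rational form of top degree is the ratio of two rational coefficients.
\end{pf}

\section{Restriction to smaller flag varieties}
\label{res}

Let $n\geq2$ and $1\leq k\leq n$. Write $\cO^n=\cO^{n-1}\oplus\cO$, where the
last summand is the $k$-th coordinate axis. Define $\iota_k:F_{n-1}\to F_n$ by
sending a flag $E'_\bullet$ to the flag
\begin{equation}
\label{iota}
E_j=E'_j\quad(j<k),\qquad E_j=E'_{j-1}\oplus\cO\quad(j\geq k).
\end{equation}
The direct sum is orthogonal, so
\begin{equation}
\label{subst}
\iota_k^*(\wh{x}_1,\ldots,\wh{x}_n)=
(\wh{x}_1,\ldots,\wh{x}_{k-1},0,\wh{x}_k,\ldots,\wh{x}_{n-1}).
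\end{equation}
The map $\iota_k$ lifts to the evident inclusion $U(n-1)\subset U(n)$. Hence on
invariant forms $\iota_k^*$ sets the $k$-th row and column of $\theta$ equal to
zero and renumbers the other entries. In particular it preserves rationality.

\begin{lemma}
\label{inj}
If $p\leq n-2$, a class in $H^{2p}(F_n(\C),\R)$ which is killed by all of
$\iota_1^*,\ldots,\iota_n^*$ is zero.
\end{lemma}
\begin{pf}
We use real coefficients, and order monomials lexicographically with
$X_n>\cdots>X_1$. Modulo $I_n$ the series $\prod_{l\leq j}(1-X_lt)^{-1}$ equals
$\prod_{l>j}(1-X_lt)$. Its coefficient of $t^{n-j+1}$ therefore lies in $I_n$,
and this coefficient has leading monomial $X_j^{n-j+1}$. So every nonstandard
monomial is congruent to a combination of smaller standard ones. It follows that
a polynomial whose leading monomial is standard does not lie in $I_n$.

Represent a nonzero class by a combination $f$ of standard monomials of degree
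$p$, with leading monomial $X^u$. Let $k$ be the least index with $u_k=0$; there
is one because $u_n=0$. For $j<k$ the exponents $u_1,\ldots,u_{j-1}$ are
positive, so
\[
u_j\leq p-(j-1)\leq(n-1)-j.
\]
For $j>k$ we have $u_j\leq(n-1)-(j-1)$. Thus the substitution (\ref{subst}) takes
$X^u$ to a standard monomial in $n-1$ variables. It kills the monomials divisible
by $X_k$ and preserves the strict order among the others. Hence $\iota_k^*f$ has
a standard leading monomial, and $\iota_k^*f\notin I_{n-1}$.
\end{pf}

\noindent
{\bf Remark.} By Poincar\'e duality, Lemma \ref{inj} says that
$H^*(F_n(\C),\R)/(x_1^{n-1},\ldots,x_n^{n-1})$ vanishes in polynomial degrees
above $\binom{n-1}{2}$. In that form it is a special case of known results on the
cohomology of Springer fibers [DP], [Ta].

\medskip

The next proposition is the main step. It will be applied to the maps $\iota_k$,
and in \S\ref{pfv} to the projection $\pi$.

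\begin{prop}
\label{descent}
Let $Y$ be a flag variety. Let $f_k:F_q\to Y$ be finitely many morphisms whose
pullbacks preserve rational forms and are jointly injective on
$H^{2p}(Y(\C),\R)$. Let $\alpha\in\wh{CH}^{p+1}(Y)$. Assume that
$\zeta(\alpha)=0$, that $\omega(\alpha)$ is a rational invariant form, and that
$f_k^*\alpha=a(\eta_k)$ with $\eta_k\in\Inv^p_\Q(F_q)$ for each $k$. Consider the
linear equations
\begin{equation}
\label{system}
dd^c\eta=\omega(\alpha),\qquad
\int_{F_q(\C)}(f_k^*\eta-\eta_k)\wedge x^u=0
\end{equation}
in the unknown $\eta\in\Inv^p_\R(Y)$, for all $k$ and all standard monomials
$x^u$ of degree $\binom{q}{2}-p$. They have a rational solution, and every
solution satisfies $a(\eta)=\alpha$.
\end{prop}
\begin{pf}
Since $\zeta(\alpha)=0$, we have $\alpha=a(\xi)$ for some $\xi\in A^p(Y)$. The
average $\xi'$ of $\xi$ over $U(n)$ lies in $\Inv^p_\R(Y)$, because
$\tau\circ g=\ov{g}\circ\tau$. As $dd^c\xi=\omega(\alpha)$ is invariant,
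$dd^c(\xi-\xi')=0$. By (\ref{hodge}), $\xi-\xi'\equiv\gamma$ for some
$\gamma\in\Inv_\R^p(Y)$. Thus $\xi_0=\xi'+\gamma$ is an invariant form with
$a(\xi_0)=\alpha$.

By (\ref{rules}), $\xi_0$ solves (\ref{system}). Indeed
$dd^c\xi_0=\omega(\alpha)$, and each integral is twice the arithmetic degree of
$(f_k^*\alpha-a(\eta_k))\,\wh{x}^u=0$. In a basis of rational forms,
(\ref{system}) is a finite linear system with rational coefficients and rational
constant terms, by Lemma \ref{rat}. Since it has a real solution, it has a
rational one.

Now let $\eta$ be any solution. Then $dd^c(\eta-\xi_0)=0$, so
$\eta-\xi_0\equiv\gamma'$ with $\gamma'$ closed. By (\ref{system}) and Stokes'
theorem, $\int f_k^*\gamma'\wedge x^u=0$ for all $k$ and $u$. By Poincar\'e
duality each $f_k^*\gamma'$ is exact, and so by hypothesis $\gamma'$ is exact.
Hence $\eta\equiv\xi_0$ and $a(\eta)=\alpha$.
\end{pf}

\section{Calculating arithmetic intersections}
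\label{ai}

We need one relation of degree $n$. It is the formula for the height of
projective space ([GS2], \S5), whose proof we include. Put
$\cH_k=1+\frac12+\cdots+\frac1k$ and $\sigma_n=\cH_1+\cdots+\cH_{n-1}$, with
$\sigma_1=0$.

\begin{lemma}
\label{proj}
In $\wh{CH}(F_n)$ we have $\wh{x}_1^{\,n}=a(\sigma_nx_1^{n-1})$.
\end{lemma}
\begin{pf}
The class $\wh{x}_1$ is the pullback of $\wh{y}=\wh{c}_1(\ov{\cO}(1))$ under the
map $F_n\to\PP^{n-1}$ given by $E_1$. Let $y=\omega(\wh{y})$ be the Fubini--Study
form. Since $\zeta(\wh{y}^{\,n})=0$, the class $\wh{y}^{\,n}$ comes from a form
of top degree, and such a form is cohomologous to a multiple of $y^{n-1}$. So
$\wh{y}^{\,n}=a(b_ny^{n-1})$, where $b_n=2\,\adeg\wh{y}^{\,n}$. Clearly $b_1=0$.

Apply (\ref{divisor}) to the section $z_0$ on $\PP^n$. Under the probability
measure $y^n$, the function $t=\|z_0\|^2=|z_0|^2/\sum_j|z_j|^2$ has density
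$n(1-t)^{n-1}$ on $[0,1]$. Therefore
\[
b_{n+1}-b_n=-\int_0^1n(1-t)^{n-1}\log t\,dt=\int_0^1\frac{1-(1-t)^n}{t}\,dt=\cH_n,
\]
and $b_n=\sigma_n$.
\end{pf}

\begin{thm}
\label{forms}
For every homogeneous $h\in I_n$ of degree $d\geq1$, one can effectively compute
a form $\eta\in\Inv^{d-1}_\Q(F_n)$ such that
$h(\wh{x}_1,\ldots,\wh{x}_n)=a(\eta)$ in $\wh{CH}(F_n)$.
\end{thm}
\begin{pf}
By induction on $n$ we construct forms $\eta_{n,j}\in\Inv^{j-1}_\Q(F_n)$ with
\[
e_j(\wh{x}_1,\ldots,\wh{x}_n)=a(\eta_{n,j}),\qquad1\leq j\leq n.
\]
On $F_1=\Spec\Z$ we have $\wh{x}_1=0$, and we take $\eta_{1,1}=0$. Let $n\geq2$.

\medskip\noindent
{\bf Step 1.} For $j\leq n-1$ let $\alpha=e_j(\wh{x}_1,\ldots,\wh{x}_n)$. Then
$\zeta(\alpha)=0$, and $\omega(\alpha)=e_j(x_1,\ldots,x_n)$ is rational. By
(\ref{subst}), for every $k$,
\[
\iota_k^*\alpha=e_j(\wh{x}_1,\ldots,\wh{x}_{n-1})=a(\eta_{n-1,j}).
\]
Since $j-1\leq n-2$, Lemma \ref{inj} allows us to apply Proposition \ref{descent}
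to the maps $\iota_k$. Let $\eta_{n,j}$ be a rational solution of (\ref{system}),
found by Gaussian elimination.

\medskip\noindent
{\bf Step 2.} Expanding $\prod_j(X_1-X_j)=0$ gives
$X_1^n+\sum_{j=1}^n(-1)^je_jX_1^{n-j}=0$. By Lemma \ref{proj} and (\ref{rules})
we may therefore take
\[
\eta_{n,n}=(-1)^{n-1}\Bigl(\sigma_nx_1^{n-1}+
\sum_{j=1}^{n-1}(-1)^j\,\eta_{n,j}\wedge x_1^{n-j}\Bigr).
\]
This completes the induction.

\medskip\noindent
{\bf Step 3.} Write $h=\sum_je_jg_j$ with $g_j\in\Z[X_1,\ldots,X_n]$ homogeneous
of degree $d-j$; this is a finite linear problem over $\Z$. By (\ref{rules}), the
rational form $\eta=\sum_j\eta_{n,j}\wedge g_j(x_1,\ldots,x_n)$ has the required
property.
\end{pf}

Every monomial of degree $\binom n2+1$ lies in $I_n$. Its arithmetic degree is
$\frac12\int\eta$, with $\eta$ as in Theorem \ref{forms}. Lemma \ref{rat}(c) now
gives

\begin{thm}
\label{numbers}
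If $k_1,\ldots,k_n$ are nonnegative integers with sum $\binom n2+1$, then
$\adeg(\wh{x}_1^{k_1}\cdots\wh{x}_n^{k_n})$ is an effectively computable rational
number.
\end{thm}

\section{Examples}
\label{ex}

For $j<k$ let $\Om_{jk}=\frac{i}{2\pi}\theta_{kj}\wedge\ov{\theta}_{kj}$. These
forms are a basis of $\Inv^1_\Q(F_n)$, and (\ref{curv}) gives
$x_j=\sum_{k>j}\Om_{jk}-\sum_{k<j}\Om_{kj}$. Step 1 shows that $\eta_{n,1}=0$ for
all $n$, and Step 2 then gives $\eta_{2,2}=-\Om_{12}$.

Let $n=3$. Each $\iota_k^*$ sends one of $\Om_{12},\Om_{13},\Om_{23}$ to
$\Om_{12}$ and kills the other two. So the integral conditions in (\ref{system})
already determine $\eta_{3,2}$, and Step 2 gives $\eta_{3,3}$:
\begin{align*}
\eta_{3,2}&=-\Om_{12}-\Om_{13}-\Om_{23},\\
\eta_{3,3}&=\tfrac52x_1^2+\eta_{3,2}\wedge x_1
=3\Om_{12}\Om_{13}-\Om_{12}\Om_{23}-\Om_{13}\Om_{23}.
\end{align*}
The first form is the Bott--Chern form $\widetilde{c}_2$ computed in [T1],
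\S9.2. The second agrees with the form $-\widetilde{c}_3$ found there, up to the
exact form $c_2(\ov{E}_2)-x_1x_2$.

Since $x_1^2x_2=2\Om_{12}\Om_{13}\Om_{23}$ has integral $1$, we obtain the
following values of $4\,\adeg(\wh{x}_1^{k_1}\wh{x}_2^{k_2}\wh{x}_3^{k_3})$. They
are unchanged when $k_1$ and $k_3$ are exchanged.
\begin{center}
\begin{tabular}{|c|ccccccccc|}
\hline
$k_1k_2k_3$ & 400 & 310 & 301 & 220 & 211 & 202 & 130 & 121 & 040\\
\hline
value & $0$ & $5$ & $-5$ & $-3$ & $-2$ & $7$ & $-1$ & $4$ & $2$\\
\hline
\end{tabular}
\end{center}
The height of $F_3$ in its pluri-Pl\"ucker embedding is therefore
$\adeg(2\wh{x}_1+\wh{x}_2)^4=41/2$.

\medskip\noindent
{\bf Remark.} The 1996 preprint of [T1] lists other values at 220, 211, 202 and
121, and obtains the height $65/2$. This is a numerical slip: its entries at 211,
121 and 112 do not sum to zero, although $\wh{x}_1+\wh{x}_2+\wh{x}_3=0$. The
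value $41/2$ can be checked independently. Applying (\ref{divisor}) to $F_3$,
viewed as the divisor $\sum z_jw_j=0$ in $\PP^2\times\PP^2$, gives the height
$20\cdot\frac12\sigma_3-6\cdot\frac12\cH_2=25-\frac92$.

\section{Partial flag varieties}
\label{pfv}

Until now only the arithmetic classes of line bundles have appeared. The general
statement concerns the arithmetic Chern classes $\wh{c}_j(\ov{V})$ of hermitian
vector bundles, and we need only their formal properties ([GS2], \S4). They
commute with pullback, and $\zeta$ and $\omega$ send them to the Chern classes
and Chern forms. They vanish for $j>\operatorname{rk}V$, and they do not change
when a trivial hermitian line bundle is added to $\ov{V}$ as an orthogonal
summand.

\begin{thm}
\label{partial}
Let $Y$ be a flag variety, and let $\alpha\in\wh{CH}^{p+1}(Y)$ be given as a
polynomial with integer coefficients in the classes $\wh{c}_j(\ov{Q}_{r,s})$. If
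$\zeta(\alpha)=0$, then one can effectively compute a form
$\eta\in\Inv^p_\Q(Y)$ with $\alpha=a(\eta)$. In particular, all arithmetic Chern
numbers of the tautological bundles on $Y$ are rational.
\end{thm}
\begin{pf}
Suppose first that $Y=F_n$. We claim that each class
\[
\delta=\wh{c}_j(\ov{Q}_{r,s})-(-1)^je_j(\wh{x}_{r+1},\ldots,\wh{x}_s),\qquad j\geq1,
\]
is the image under $a$ of a computable rational form. If $j>s-r$ then $\delta=0$.
If $j=s-r=n$ then $\ov{Q}_{r,s}$ is trivial, and Theorem \ref{forms} applies.
This settles $n=1$.

In the remaining cases $j\leq n-1$, and we use induction on $n$. By (\ref{iota}),
$\iota_k^*\ov{Q}_{r,s}$ is
\[
\ov{Q}_{r-1,s-1}\quad(k\leq r),\qquad
\ov{Q}_{r,s-1}\oplus\ov{\cO}\quad(r<k\leq s),\qquad
\ov{Q}_{r,s}\quad(s<k).
\]
Together with (\ref{subst}), this shows that $\iota_k^*\delta$ is a class of the
same kind on $F_{n-1}$. Also $\zeta(\delta)=0$, and $\omega(\delta)$ is rational.
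The claim now follows from Lemma \ref{inj} and Proposition \ref{descent}.

By the claim, (\ref{rules}) and Lemma \ref{rat}(b), we can write
$\alpha=h(\wh{x}_1,\ldots,\wh{x}_n)+a(\eta')$ with $\eta'$ rational. Since
$\zeta(\alpha)=0$ we have $h\in I_n$, and Theorem \ref{forms} completes this
case.

For general $Y$, the case just proved applies to $\pi^*\alpha$. The map $\pi^*$
is injective on cohomology, and it does not change the expression of an
invariant form in the $\theta_{jk}$. Proposition \ref{descent}, applied to the
single morphism $\pi:F_n\to Y$, therefore yields $\eta$.

Finally, if $p=\dim Y(\C)$ then $\zeta(\alpha)=0$ automatically, and
$\adeg\alpha=\frac12\int\eta$ is rational by Lemma \ref{rat}(c).
\end{pf}

In particular the height of $Y$ in its pluri-Pl\"ucker embedding is rational,
since it is the arithmetic degree of a power of $-\sum_j\wh{c}_1(\ov{E}_{r_j})$.

\begin{thebibliography}{BoGS}

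\bibitem[BS]{BS} N. Bergeron and F. Sottile, {\em Schubert polynomials, the
Bruhat order, and the geometry of flag manifolds}, Duke Math. J. {\bf 95} (1998),
373--423.

\bibitem[BoGS]{BoGS} J.-B. Bost, H. Gillet and C. Soul\'e, {\em Heights of
projective varieties and positive Green forms}, J. Amer. Math. Soc. {\bf 7}
(1994), 903--1027.

\bibitem[BC]{BC} R. Bott and S. S. Chern, {\em Hermitian vector bundles and the
equidistribution of the zeroes of their holomorphic sections}, Acta Math.
{\bf 114} (1965), 71--112.

\bibitem[DP]{DP} C. De Concini and C. Procesi, {\em Symmetric functions,
conjugacy classes and the flag variety}, Invent. Math. {\bf 64} (1981), 203--219.

\bibitem[Fu1]{Fu1} W. Fulton, {\em Intersection Theory}, Springer, 1984.

\bibitem[Fu2]{Fu2} W. Fulton, {\em Young Tableaux}, Cambridge University Press,
1997.

\bibitem[GS1]{GS1} H. Gillet and C. Soul\'e, {\em Arithmetic intersection
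theory}, Publ. Math. IH\'ES {\bf 72} (1990), 93--174.

\bibitem[GS2]{GS2} H. Gillet and C. Soul\'e, {\em Characteristic classes for
algebraic vector bundles with hermitian metric, I, II}, Ann. of Math. {\bf 131}
(1990), 163--203 and 205--238.

\bibitem[GrS]{GrS} P. Griffiths and W. Schmid, {\em Locally homogeneous complex
manifolds}, Acta Math. {\bf 123} (1969), 253--302.

\bibitem[KK]{KK} C. Kaiser and K. K\"ohler, {\em A fixed point formula of
Lefschetz type in Arakelov geometry III: representations of Chevalley schemes and
heights of flag varieties}, Invent. Math. {\bf 147} (2002), 633--669.

\bibitem[KR]{KR} K. K\"ohler and D. Roessler, {\em A fixed point formula of
Lefschetz type in Arakelov geometry II: a residue formula}, Ann. Inst. Fourier
{\bf 52} (2002), 81--103.

\bibitem[Ma]{Ma} V. Maillot, {\em Un calcul de Schubert arithm\'etique}, Duke
Math. J. {\bf 80} (1995), 195--221.

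\bibitem[T1]{T1} H. Tamvakis, {\em Arithmetic intersection theory on flag
varieties}, Math. Ann. {\bf 314} (1999), 641--665. Section numbers refer to the
1996 preprint, arXiv:alg-geom/9611006.

\bibitem[T2]{T2} H. Tamvakis, {\em Bott--Chern forms and arithmetic
intersections}, Enseign. Math. {\bf 43} (1997), 33--54.

\bibitem[T3]{T3} H. Tamvakis, {\em Schubert polynomials and Arakelov theory of
symplectic flag varieties}, arXiv:0808.1329.

\bibitem[T4]{T4} H. Tamvakis, {\em Schubert polynomials and Arakelov theory of
orthogonal flag varieties}, arXiv:0907.3308.

\bibitem[Ta]{Ta} T. Tanisaki, {\em Defining ideals of the closures of the
conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J.
{\bf 34} (1982), 575--585.

\end{thebibliography}

\end{document}
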